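# Quantum-Classical Computation of Schwinger Model Dynamics at the Entropy Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, to leading order in the volume, how many qubits are needed to evolve the lattice Schwinger model at a given energy density $u$. On $N$ spatial sites the answer is $Ns(u)$, where $s$ is the microcanonical entropy per site in bits. Our algorithm uses $Ns(u)+o(N)$ qubits, ancillas included, and a number of gates linear in the spacetime volume up to logarithms. It needs no electric-field cutoff, and its classical part diagonalizes only small blocks. The lower bound holds in every momentum and parity sector. For the quench studied by Klco *et al.*, large lattices need less than one qubit per spatial site, compared with 1.70 after symmetry projection and 2 after eliminating the gauge field. Toward the continuum, a variant needs only $O(\log(1/a))$ qubits per unit length in large volumes, with a gate overhead polynomial in the inverse lattice spacing $1/a$.

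## I. Introduction

Real-time evolution in gauge theories is a leading target for quantum computers, and the number of logical qubits limits the volumes and lattice spacings they can reach. The Schwinger model, quantum electrodynamics in 1+1 dimensions, is the standard setting in which to test ways of saving qubits.

Klco *et al.* [1] removed states by imposing Gauss's law, projecting onto momentum and parity, and truncating the electric energy. This brought a two-site lattice from twelve qubits to two. Their reduction is carried out classically in an exponentially large space, and they identified its execution on the quantum computer as an open problem.

Later algorithms scale efficiently but use larger registers. Eliminating the gauge field [2] leaves two qubits per spatial site, and the block encoding of Ref. [3] then costs $\tilde O(N^4t)$ gates for time $t$. Keeping the links with a cutoff $\Lambda$ [4–7] takes $O(N\log\Lambda)$ qubits and permits $\tilde O(Nt)$ gates [5,6], the best known scaling. Here $\tilde O$ hides logarithms.

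Compression has also been studied outside gauge theory. Gibbs states of suitable interacting spin systems can be stored at their entropy rate [8,9], but these results do not provide dynamics on the stored state. Efficient dynamics on compressed registers is known for free-fermion chains [10], fixed fermion number [11] and permutation-invariant models [12]. A low-energy promise has been used to save gates [13].

In this work we use conservation of the interacting Hamiltonian to save qubits. The state is kept in a variable-length code [14], and only a small part is decoded at any moment. The main technical step is to prove that this memory does not overflow during the evolution. The resulting algorithm retains the $\tilde O(Nt)$ gate count with the smallest possible number of qubits per site. To our knowledge, no earlier efficient algorithm reaches this limit.

## II. The Schwinger Model

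We use the periodic staggered lattice of Ref. [1], with $N$ spatial sites, called *cells*, and $2N$ fermion sites. Link $n$ joins sites $n$ and $n+1$ and carries an integer flux $|l_n|\le\Lambda$, where $1\le\Lambda\le\infty$. Gauss's law fixes the charges,

$$q_n=l_n-l_{n-1}\in\{0,-1\}\ \ (n\text{ even}),\qquad q_n\in\{0,1\}\ \ (n\text{ odd}).\tag{1}$$

The flux configurations obeying Eq. (1) form a basis of the physical space. On this space

$$H=D+x\sum_nX_n,\qquad D=\sum_n\left(l_n^2+\mu|q_n|\right),\tag{2}$$

with $x=1/(ag)^2$ and $\mu=2m/(ag^2)$. The hopping operator $X_n$ exchanges the two values of $l_n$ allowed by its neighbors and the cutoff, and vanishes when only one is allowed. Thus $\|X_n\|\le1$, and

$$\sum_nl_n^2\le H+2N(x+|\mu|).\tag{3}$$

Equation (2) is the Hamiltonian of Ref. [1] plus $\mu N$, so that the *empty state*, with all $l_n=0$, has mean energy zero.

An *interval* $I$ is a run of cells, bounded by two odd links. The flux changes by at most one across a cell. We say that an operator *lives on* $I$ if it conserves the two end fluxes and, for each of their values, acts only on the interior links. Operators living on non-overlapping intervals commute.

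Let $H_I$ contain the mass terms of $I$, the electric and hopping terms of its interior links, and half the electric energy of each end link. It lives on $I$. Cutting the ring into intervals gives

$$H=\sum_IH_I+x\sum_{n\in\text{cuts}}X_n.\tag{4}$$

For $b$ cells with end fluxes $\alpha,\alpha'$, the operator $H_I$ is a matrix $H_b(\alpha,\alpha')$ of dimension at most $4^b$.

We write $\Pi_E$ for the projector onto the *shell* $H\le E$. Logarithms are to base two. Circuits consist of one- and two-qubit gates with unrestricted connectivity.

## III. Entropy Calculations

We first find the size of the symmetry-projected register. Define heights $h_n=2l_n+1$ on even links and $h_n=2l_n$ on odd links. Equation (1) becomes $|h_n-h_{n-1}|=1$ (compare Refs. [15,16]). For $\Lambda=1$, configurations are closed walks on a path with six vertices, and their number is

$$D_{\rm phys}=\sum_{j=1}^3\left(2\cos\tfrac{j\pi}{7}\right)^{2N}.$$

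This gives $5,13,117$ for $N=1,2,4$, as tabulated in Ref. [1].

Translations and the parity map $l_n\to-l_{-1-n}$ generate a group of order $2N$. The sector with zero momentum and even parity has one state per orbit, hence at least $D_{\rm phys}/2N$ states. Asymptotically it needs $2\log(2\cos\frac\pi7)\approx1.70$ qubits per cell. This exceeds the slope 1.27(5) quoted in Ref. [1] from lattices with $N\le12$.

An energy shell can be much smaller. A *level* is a tuple $(b,\alpha,\alpha',j)$, and its energy is the $j$th lowest eigenvalue of $H_b(\alpha,\alpha')$, counted with multiplicity. Let $u_0$ be the infimum of the energy per cell over all levels. For $u>u_0$ define

$$s(u)=\sup\left\{\frac{\sum_i\log j_i}{\sum_ib_i}\ :\ \sum_iE_i<u\sum_ib_i\right\},\tag{5}$$

where the supremum is over finite lists of levels with energies $E_i$.

**Theorem 1.** *For $u>u_0$, the shell $H\le uN$ has dimension $2^{Ns(u)+o(N)}$. The same holds within each sector of definite momentum and, where it is defined, parity.*

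The proof is in Appendix A. It identifies $s$ as the microcanonical entropy and $u_0$ as the vacuum energy density.

Theorem 1 gives a lower bound on memory. Suppose $d$ orthogonal states are stored as density matrices $\rho_i$ on $Q$ qubits and are identified by a measurement $\{M_i\}$. The mean success probability is $d^{-1}\sum_i{\rm Tr}\,M_i\rho_i\le2^Q/d$. Any simulator able to hold an arbitrary state of the shell therefore needs

$$Q\ge Ns(u)-o(N)\tag{6}$$

qubits, even within one symmetry sector.

The quench of Ref. [1] starts from the empty state at $x=0.6$ and $\mu=0.1$, so the relevant energy density is $u=0$. Appendix B proves that, for every $\Lambda\le\infty$,

$$s(0)\le2\log1.41<0.992.\tag{7}$$

## IV. Dynamical Properties

We say that a circuit $\mathcal U$ *evolves the shell $H\le E$ for time $t$ with error $\epsilon$* if

$$\|\mathcal E^\dagger\mathcal E\psi-\psi\|\le\epsilon,\qquad\|\mathcal U\mathcal E\psi-\mathcal Ee^{-iHt}\psi\|\le\epsilon\tag{8}$$

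for every normalized $\psi$ in the shell. The encoding $\mathcal E$ is the partial isometry described below, with all ancillas set to zero. We take $t>0$ and $0<\epsilon<1$.

**Theorem 2.** *Fix $x>0$, $\mu$, $\Lambda\le\infty$ and $u>u_0$. Let $N$ be large, $2\le b\le\log N$, and $(1+t)/\epsilon\le2^{N^c}$, where $c>0$ is an absolute constant. The shell $H\le uN+N/b$ can be evolved for time $t$ with error $\epsilon$ using*

$$Ns(u)+O\!\left(\frac{N\log b}{b}\right)\ \text{qubits in total}$$

*and $2^{O(b)}N(1+t)\,{\rm polylog}[N(1+t)/\epsilon]$ gates. The classical computer diagonalizes only matrices of dimension $2^{O(b)}$. Within the same resources, the complete final flux configuration can be sampled and, if $u\ge0$, the evolution can be started from the empty state.*

Choosing $b=\lceil\log\log N\rceil$ meets Eq. (6) with $\tilde O(N(1+t))$ gates. For the quench above, the comparison at large $N$ is as follows.

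| Method | Qubits per spatial site | Cost |
|---|---|---|
| Symmetry projection, $\Lambda=1$ [1] | 1.70 | exponential in $N$ |
| Gauge field eliminated, open chain [3] | 2 | $\tilde O(N^4t)$ |
| Explicit links [5,6] | $2+\Theta(\log\Lambda)$ | $\tilde O(Nt)$ |
| Theorem 2, any $\Lambda\le\infty$ | $s(0)<0.992$ | $\tilde O(Nt)$ |

The factor $2^{O(b)}$ comes from rotating into the eigenbasis of an interacting block. Near the continuum, free-fermion modes already give a large saving and avoid this factor.

**Theorem 3.** *Let $\Lambda=\infty$, and fix $m/g$ and $\rho>0$. There is a constant $C$ such that, for $x\ge2$ and $N\ge[x+\log((1+t)/\epsilon)]^C$, the shell $H\le(u_0+\rho)N$ can be evolved for time $t$ with error $\epsilon$ using $O(Nx^{-1/2}\log x)$ qubits in total and $N(1+t)\,{\rm poly}(x,\log[N(1+t)/\epsilon])$ gates.*

The physical Hamiltonian is $ag^2H/2$ and the physical length is $2Na$. Theorem 3 thus concerns a fixed energy density $\rho g^2/4$ above the vacuum. It uses $O(g\log(1/ag))$ qubits per unit length, whereas one qubit per fermion site amounts to $1/a$.

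Both theorems use the following encoding. Divide the ring into *blocks* $B$ of $b_B\in\{b,b+1\}$ cells. A sector $(\alpha,\alpha')$ of a block is *regular* if $|\alpha|\le4b$. A *block code* chooses an orthonormal basis in each regular sector and assigns its vectors distinct binary *words* of length at most $2b_B$. In the other sectors, the word is the string of $2b_B$ site occupations. Let $L_B$ be the word-length operator and $L=\sum_BL_B$.

Collect consecutive blocks into $3b$ *groups* of nearly equal size. The register contains:

1. a tape of $Q$ qubits holding the concatenated words, followed by zeros;
2. for each block, a header of $O(\log b)$ qubits holding $\alpha'-\alpha$ and the word length;
3. for each group, its left end flux, restricted to $|\alpha|\le4^R$.

Here

$$R=\left\lceil b+x+|\mu|+|E|/N+C_0\log\frac{N(1+t)}\epsilon\right\rceil,\tag{9}$$

with $C_0$ a large absolute constant. These data determine a product of block basis vectors uniquely. The map $\mathcal E$ writes them down whenever they fit and annihilates all other such products. We put $P=\mathcal E^\dagger\mathcal E$.

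**Proposition.** *Let $b\ge2$ and $N\ge R^{C_1}$, with $C_1$ a large absolute constant. Suppose a block code has two properties:*

*(i) Given $\alpha$, the header and word of a block can be converted into its state on $2b_B$ occupation qubits, to error $2^{-R}$, using $G$ gates and ${\rm poly}(R)$ ancillas.*

*(ii) Every state with $\langle H\rangle\le E+(8x+1)N/b$ has $\langle L\rangle\le Q_0$.*

*Then the shell $H\le E$ can be evolved for time $t$ with error $\epsilon$ using $Q_0+O(N\log b/b)$ qubits and $N(1+t)\,G\,{\rm poly}(R)$ gates.*

Property (ii) bounds only a mean, while a long evolution requires a very small overflow amplitude at every intermediate stage. Appendices C–E derive that bound and prove the Proposition. Appendices F and G supply the codes for Theorems 2 and 3.

## V. Discussion and Outlook

At fixed energy density, the leading memory cost of Schwinger model dynamics equals the entropy. Momentum and parity projections cannot lower it, and reaching it costs only logarithmic factors in gates. The division of labor proposed in Ref. [1] becomes scalable once the classical computer is responsible only for small blocks.

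The results are asymptotic and assume logical qubits. The relative overhead $\log b/b$ decreases slowly, and we claim no saving at the sizes run on present hardware. The lower bound concerns simulators that accept a whole shell, so a method tailored to one initial state or one observable may use less. We have not addressed preparation of the interacting vacuum.

Two questions follow naturally. One is whether the excess over the entropy can be reduced to $N^{1-\delta}$ with polynomially many gates. The other is whether the construction extends to non-Abelian theories in higher dimensions. There Appendix D would need a new argument, because it uses Gauss's law to bound all nearby fluxes by a single one.

## Appendix A: Momentum, Parity and Entropy

We prove Theorem 1 by the usual gluing argument of statistical mechanics, adapted to Gauss's law and the symmetry sectors.

The function $s$ is nondecreasing and lies in $[0,2]$. Concatenating multiples of two lists in Eq. (5) shows that it is concave, with the strict inequality allowing irrational weights to be approximated. It is therefore locally Lipschitz on $(u_0,\infty)$.

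**Upper bound.** Cut the ring into blocks of $b$ or $b+1$ cells. By Eq. (4) and the min-max principle, ${\rm Tr}\,\Pi_{uN}$ is at most the number of product eigenvectors of $\sum_BH_B$ with energy at most $uN+xN/b$. Each is specified by:

- one end flux, which has $O(\sqrt N)$ possible values because Eq. (3) also holds for $\sum_BH_B$;
- the pair $(\alpha'-\alpha,\lfloor\log j\rfloor)$ for each block, which has $O(b^2)$ values;
- the binary digits of each $j$ after its leading one.

By Eq. (5), the last item has at most $Ns(u+(x+1)/b)$ bits in total. Hence

$$\limsup_{N\to\infty}N^{-1}\log{\rm Tr}\,\Pi_{uN}\le s\!\left(u+\tfrac{x+1}b\right)+O\!\left(\tfrac{\log b}b\right).$$

Now let $b\to\infty$.

**Lower bound.** Fix a list admissible in Eq. (5), with ratio $\sigma=\sum\log j_i/\sum b_i$, and fix $\delta>0$. Reversing the order of the links of an interval preserves Eq. (1) and $H_I$. Thus $H_b(\alpha,\alpha')$ and $H_b(\alpha',\alpha)$ have the same spectrum.

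Build a *unit* as follows. For each $i$ in turn, place a fixed flux ramp from $0$ to $\alpha_i$. Follow it with $2r$ intervals of $b_i$ cells, whose end fluxes alternate between $(\alpha_i,\alpha_i')$ and $(\alpha_i',\alpha_i)$, and then a fixed ramp back to $0$. Restrict each of these intervals to its lowest $j_i$ eigenvectors.

The hopping term on a fixed link has no matrix elements within this subspace, and the ramps do not depend on $r$. For large $r$, the unit therefore has some length $w$, dimension at least $2^{w(\sigma-\delta)}$, and mean energy at most $u'w$ in every state, with $u'<u$.

On the ring, place one marker of $2w+2$ cells with fixed fluxes $0,0,1,\dots,1,0,0$. Its *plateau* consists of $4w+1$ ones. Fill the remainder with units and fewer than $w$ empty cells. The resulting subspace $V$ satisfies

$$\log\dim V\ge N(\sigma-\delta)-O(1),$$

and for large $N$ all its states have $\langle H\rangle\le uN$.

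Let $\gamma$ be a symmetry other than the identity. Configurations in $V$ and $\gamma V$ differ on at least two links of the plateau of $V$:

- If $\gamma$ is a reflection, every run of $4w+1$ links in $\gamma V$ contains two links fixed at $0$ or $-1$.
- If $\gamma$ is a translation and the plateaus are disjoint, the plateau of $V$ contains two fixed zeros of $\gamma V$.
- If the plateaus overlap, the plateau of $V$ contains the two zeros on one side of the translated plateau, since the shift is at least two links.

Each term of $H$ changes at most one link. The spaces $\gamma V$ are therefore orthogonal, with no matrix elements of $H$ between them. Their sum has $\langle H\rangle\le uN$ and carries $\dim V$ copies of the regular representation. By min-max, every symmetry sector has at least $\dim V$ eigenvalues at most $uN$. Letting $\sigma\to s(u)$ and $\delta\to0$ proves the theorem.

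Finally, Eq. (4) with two cuts gives $H\ge u_0N-2x$. Together with the theorem, this shows that $u_0$ is the vacuum energy density. ∎

## Appendix B: The Quench from the Empty State

**Energy distribution.** Consider the span of the configurations with $\sum_n|l_n|\le k$. On it, $\|D\|\le k^2+2|\mu|k$. The part of $\sum_nX_n$ that raises $\sum_n|l_n|$ is a zero-one matrix with at most $2N$ entries per column and $k$ per row. Its norm is therefore at most $\sqrt{2Nk}$. The empty state $|0\rangle$ stays in this span under $k$ applications of $H$, so

$$\|H^k|0\rangle\|\le\left(k^2+2|\mu|k+2x\sqrt{2Nk}\right)^k.$$

For $k=\lceil N^{1/3}\rceil$ the bracket is $O(N^{2/3})$. For large $N$ and $b\le\log N$, it follows that

$$\|(1-\Pi_{N/b})|0\rangle\|\le2^{-N^{1/3}}.\tag{B1}$$

**Proof of Eq. (7).** Equation (1) gives $\sum|q_n|=-2\sum(-1)^nl_n$. Hence $D=\sum_nv(h_n)$, where $v(h_n)=l_n^2-2\mu(-1)^nl_n$ and $v(1-h)=v(h)$. At $\mu=0.1$,

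$$v(1),\dots,v(5)=0,\ 1.2,\ 0.8,\ 4.4,\ 3.6,$$

and $v(h)\ge3.6$ for $h\ge4$.

Split $H=H_e+H_o$ into the sums of $v(h_n)+xX_n$ over even and odd links. The Golden–Thompson inequality [17] gives

$${\rm Tr}\,\Pi_0\le{\rm Tr}\,e^{-H}\le{\rm Tr}\,e^{-H_e}e^{-H_o}.$$

The operator $H_e$ conserves all odd links and $H_o$ conserves all even links, so only diagonal elements contribute to the last trace. These factorize over links.

A link of height $h$ has weight $t_h=e^{-v(h)}$ if the walk passes through it without turning. It has weight $p_h=\kappa(v(h),v(h-2))$ at a peak and $d_h=\kappa(v(h),v(h+2))$ at a valley, where

$$\kappa(v,v')=e^{-(v+v')/2}\left(\cosh\omega+\frac{v'-v}{2\omega}\sinh\omega\right),\qquad\omega^2=x^2+\frac{(v'-v)^2}4.$$

A finite cutoff only removes walks and replaces some weights $\kappa$ by $e^{-v}\le\kappa$. These weights thus give an upper bound for every finite $\Lambda$, and for $\Lambda=\infty$ by monotone convergence of the eigenvalues.

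The table lists the weights at $x=0.6$, rounded upward, together with a positive test vector $f$. For the last row, $p_4<0.022$ and $p_5<0.044$, and every other weight is at most $e^{-3.6+0.6}<0.05$.

| $h$ | $t_h$ | $p_h$ | $d_h$ | $f_h^\uparrow$ | $f_h^\downarrow$ |
|---|---|---|---|---|---|
| 1 | 1 | 1.129 | 1.145 | 1 | 0.94 |
| 2 | 0.302 | 0.389 | 0.326 | 0.281 | 0.23 |
| 3 | 0.450 | 0.561 | 0.490 | 0.1 | 0.1 |
| $\ge4$ | 0.05 | 0.05 | 0.05 | 0.01 | 0.01 |

The arrow records the step by which the walk arrives at $h$. Extend $f$ to $h\le0$ by the symmetry $(h,\uparrow)\leftrightarrow(1-h,\downarrow)$, so that $f_0^\downarrow=1$. The transfer matrix acts as

$$(Tf)_h^\uparrow=p_hf_{h-1}^\downarrow+t_hf_{h+1}^\uparrow,\qquad(Tf)_h^\downarrow=t_hf_{h-1}^\downarrow+d_hf_{h+1}^\uparrow.$$

Substitution shows that $Tf\le1.41f$ componentwise. Since $T$ has nonnegative entries,

$$(T^{2N})_{ii}\le1.41^{2N-1}(Tf)_i/f_i.$$

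The right side is summable over $i$, because the weights have Gaussian tails and $0.01\le f_i\le1$. Thus ${\rm Tr}\,\Pi_0\le{\rm Tr}\,T^{2N}=O(1.41^{2N})$.

The matrix $H_1(0,0)$ has determinant $-x^2$, so $u_0<0$ and Theorem 1 applies at $u=0$. This proves Eq. (7). ∎

## Appendix C: Decomposition of a Time Step

We use the patching decomposition of Osborne [18] and Haah *et al.* [19], in the interaction picture as in Ref. [5]. We derive the form needed here.

Divide $t$ into $\lceil8(1+x)t\rceil$ steps of length $\tau$, so that $x\tau\le1/8$. Cut the ring at odd links $c_i$ into intervals $I_i$ of between $2R$ and $4R$ cells. Let $J_i^-$ and $J_i^+$ be the $R$ cells on either side of $c_i$, with union $J_i$. Put $H'=\sum_iH_{I_i}$ and $H_i'=H_{J_i^-}+H_{J_i^+}$. We claim that

$$\Big\|e^{-i\tau H}-\prod_ie^{-i\tau H_{I_i}}\prod_ie^{i\tau H_i'}\prod_ie^{-i\tau H_{J_i}}\Big\|\le N4^{-R}.\tag{C1}$$

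For $0\le\theta\le\tau$, the unitary $e^{i\theta H'}e^{-i\theta H}$ is generated by $x\sum_ie^{i\theta H'}X_{c_i}e^{-i\theta H'}$. Replacing $H'$ by $H_i'$ in the $i$th term gives generators that live on the non-overlapping intervals $J_i$. They generate exactly the last two products in Eq. (C1).

To bound the replacement, expand each evolved $X_{c_i}$ in a Dyson series about the diagonal part. The $k$th term is a time-ordered integral of nested commutators with $k$ operators of the form $e^{i\theta'D}X_ne^{-i\theta'D}$. Such an operator changes only $l_n$ and depends only on $l_{n-1},l_n,l_{n+1}$. A commutator vanishes unless its new index is within distance one of an earlier index or of $c_i$.

At most $3\cdot4\cdots(k+2)$ index sequences therefore contribute. The $k$th term has norm at most

$$\frac{(2x\tau)^k}{k!}\,\frac{(k+2)!}2\le2^{1-k}.$$

The two series agree for $k<2R$, so their sums differ by at most $8\cdot4^{-R}$. Multiplying by $x\tau$ and summing over cuts proves Eq. (C1).

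A time step is thus three layers of commuting *pieces* $e^{\pm i\tau H_I}$, each on at most $4R$ cells. There are at most $2N/R$ pieces. By Eq. (4), a piece commutes with all of $H$ except two hopping terms, so conjugation by it changes $H$ by at most $4x$ in norm. For the product $W$ of any initial sequence of the pieces in one step,

$$\|W^\dagger HW-H\|\le8xN/R\le8xN/b.\tag{C2}$$

## Appendix D: Convergence with the Tape Length

Assume the hypotheses of the Proposition. Since $0\le L\le2N$, we may take $0\le Q_0\le2N$. Set $Q=\lceil Q_0+N/b\rceil$. We prove that every $W$ in Eq. (C2), including $W=1$, satisfies

$$\|(1-P)W\Pi_E\|\le\eta:=3\cdot2^{-R}.\tag{D1}$$

**Energy transfer.** For bounded interactions, a local operator is unlikely to transfer much energy [20]. The following version accommodates the unbounded electric term.

Call a bounded operator $A$ *$r$-confined* if it lives on an interval of at most $r$ cells and vanishes when the left end flux exceeds $r$ in magnitude. Take $r\ge R$, and let $I^+$ be that interval extended by one cell at each end. By Eq. (4), $[H,A]=[H_{I^+},A]$, and this commutator is $(r+2)$-confined.

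Wherever it is nonzero, Gauss's law bounds every flux in $I^+$ by $2r+3$. In those sectors $\|H_{I^+}\|=O(r^3)$. Iterating gives

$$\|{\rm ad}_H^kA\|\le[C(r+2k)^3]^k\|A\|\tag{D2}$$

for $r+2k<N$, with $C$ an absolute constant.

For any $E'$ and $\Delta>0$, put $Y(A)=(1-\Pi_{E'+\Delta})A\Pi_{E'}$. The identity

$$Y(A)=\int_0^\infty e^{-\theta H}\,Y([H,A])\,e^{\theta H}\,d\theta$$

gives $\|Y(A)\|\le\|Y([H,A])\|/\Delta$. With $\Delta=2C(r+2k)^3$, Eq. (D2) then yields $\|Y(A)\|\le2^{-k}\|A\|$.

Apply this to

$$K=W^\dagger LW=2N+\sum_BW^\dagger(L_B-2b_B)W.$$

The operator $L_B-2b_B$ lives on $B$, has norm at most $2b_B$, and vanishes for $|\alpha|>4b$. Each of the three layers of $W$ extends its interval by at most $4R$ cells on each side. Every summand is therefore $26R$-confined. Taking $r=26R$, we obtain, for every $E'$,

$$\|(1-\Pi_{E'+\Delta})K\Pi_{E'}\|\le2N\,2^{-k}.\tag{D3}$$

**Moments.** Choose $p=2bR$ and $k=R+p\lceil\log4b\rceil$. Then $p\Delta=O(R^{11})\le N/b$. By Eq. (C2) and property (ii),

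$$0\le\Pi_{E+p\Delta}K\Pi_{E+p\Delta}\le Q_0.$$

In $K^p\Pi_E$, insert $\Pi_{E+j\Delta}$ after the $j$th application of $K$, successively for $j=1,\dots,p$. By Eq. (D3), each insertion changes the product by at most $(2N)^p2^{-k}$. The fully projected product has norm at most $Q_0^p$. Therefore

$$\begin{aligned}\|\mathbb 1[K>Q]\,\Pi_E\|&\le Q^{-p}\|K^p\Pi_E\|\\&\le\left(1+\tfrac1{2b}\right)^{-p}+p(2b)^p2^{-k}\le2\cdot2^{-R}.\end{aligned}$$

Here we used $Q_0/Q\le(1+1/2b)^{-1}$ and $2N/Q\le2b$.

**Stored fluxes.** For $\psi$ in the shell, Eqs. (3) and (C2) give $\langle\sum l_n^2\rangle=O(NR)$ in the state $W\psi$. By Markov's inequality, some stored flux exceeds $4^R$ in magnitude with probability at most $O(NR)16^{-R}\le4^{-R}$. Adding the two overflow amplitudes proves Eq. (D1). ∎

## Appendix E: Circuits on the Compressed Register

**Tape operations.** The tape is used as a queue. A cyclic shift by an amount held in a quantum register takes $O(N\log N)$ controlled swaps, with one conditional shift for each binary digit. All lengths are computed from the headers and uncomputed after use.

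To remove the first group, of length $\lambda$, swap the first $\lambda$ tape qubits into an empty buffer and shift the tape left by $\lambda$. To append a group, shift the first unused position to the front, swap the group in, and shift back. Each operation takes $N\,{\rm polylog}\,N$ gates and $O(N/b)$ ancillas.

A buffer is unpacked into fixed slots, one per block, in the same way. Remove the words of the first half of its blocks, put the two halves in fixed positions, and recurse. This takes $(N/b)\,{\rm polylog}\,N$ gates and $O(N/b)$ ancillas.

**Rounds.** Each layer of Eq. (C1) is applied in $3b$ rounds. Round $i$ applies the product $V$ of the pieces that begin in group $i$. All of them live on the union of groups $i$ and $i+1$, with indices taken cyclically.

An opening circuit $\mathcal O$ cycles the queue, removes and unpacks these two groups, and converts their blocks into occupation qubits by property (i). Local fluxes are obtained from a running sum. The stored flux between the two groups is then erased, since it is determined by the left flux and the occupations.

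Next, apply the pieces to the occupation qubits, calling this operation $\hat V$. Finish with $\mathcal O^\dagger$.

Each piece is implemented by the interaction-picture algorithm [21]. For a Hamiltonian $A+A'$, with $A'$ block-encoded at normalization $\nu$, that algorithm reaches error $\delta$ in time $\tau$ using

$$(1+\nu\tau)\,{\rm polylog}\big[(2+(\nu+\|A\|)\tau)/\delta\big]$$

calls to the block encoding and to evolutions under $A$, with a comparable number of further gates.

Here $A$ is diagonal, with entries computed by arithmetic on $O(R)$ bits. The operator $A'$ is a sum of $O(R)$ hopping terms, each with at most one nonzero entry per row, so $\nu=O(xR)$. A piece therefore costs ${\rm poly}(R)$ gates and ancillas at error $2^{-R}$.

**Error.** First treat the conversions and pieces as exact. Consider the subspace in which the unopened words fit on the tape and the remaining stored fluxes are in range. It contains the range of $P$ and is invariant under $V$. The opened register defines an isometry $\mathcal E'$ on this subspace, with

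$$\mathcal O\mathcal E=\mathcal E'P,\qquad\hat V\mathcal E'=\mathcal E'V.$$

The round $\mathcal C=\mathcal O^\dagger\hat V\mathcal O$ is thus a unitary satisfying $\mathcal E^\dagger\mathcal C\mathcal E=PVP$.

Let $\phi=W\psi$ be the ideal state before the round, with $\psi$ in the shell. Expanding the squared norm and applying Eq. (D1) to $W$ and $VW$ gives

$$\|\mathcal C\mathcal E\phi-\mathcal EV\phi\|=\|VP\phi-PV\phi\|\le2\eta.$$

A step has $9b$ rounds and $O(N)$ conversions and pieces. Including their errors and Eq. (C1), it has error $O(N2^{-R})$ on the encoded shell. The exact evolution preserves the shell, so these errors add over the $O(R(1+t))$ steps. By Eq. (9), the total is at most $\epsilon$ for large $C_0$. The first condition in Eq. (8) follows from Eq. (D1) with $W=1$.

**Resources.** The tape has $Q_0+O(N/b)$ qubits and the headers have $O(N\log b/b)$. Stored fluxes and workspace take $O(N/b)+{\rm poly}(R)=O(N/b)$. Each step costs $NG\,{\rm poly}(R)$ gates. This proves the Proposition. ∎

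## Appendix F: Scaling to Larger Lattices

To prove Theorem 2, use the eigenbasis of $H_{b_B}(\alpha,\alpha')$ in each regular sector. The word of the $j$th eigenvector is the binary expansion of $j$ without its leading one, and has length $\lfloor\log j\rfloor$.

There are $O(b)$ regular values of $\alpha$. For each, the conversion extends to a unitary on $O(b)$ qubits, which can be synthesized with $2^{O(b)}$ gates [22]. In the other sectors the header is erased by arithmetic on the occupations. Hence $G=2^{O(b)}{\rm poly}(R)$.

Finite classical precision suffices. Using the eigenbasis of a matrix within $2^{-R}$ of the exact one changes the energy estimates below by $O(2^{-R})$ per block.

Every flux in an irregular block exceeds $2b$ in magnitude, so the block's electric energy is at least $4b^2\cdot2b_B$. For any block code, irregular blocks therefore contribute at most

$$\frac1{4b^2}\sum_nl_n^2\tag{F1}$$

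to $L$.

Consider measuring all end fluxes and the eigenbases of all $H_B$. This measurement commutes with $L$. By Eq. (5), each outcome obeys

$$\sum_B\log j_B\le Ns\Big(N^{-1}\sum_BE_B+\frac1b\Big).$$

Jensen's inequality and Eq. (4) then give

$$\langle L\rangle\le Ns\!\left(\frac{\langle H\rangle}N+\frac{x+1}b\right)+\frac{\langle\sum_nl_n^2\rangle}{4b^2}.$$

Take $E=uN+N/b$. Equation (3) and the local Lipschitz property of $s$ establish property (ii) with $Q_0=Ns(u)+O(N/b)$. For sufficiently small $c<1/3$, we have $N\ge R^{C_1}$ at large $N$, and the Proposition applies.

To prepare the empty state, create, encode and append one group at a time. Every component with $L\le Q$ is written correctly, so the error is at most $\|(1-P)|0\rangle\|$. For $u\ge0$, Eqs. (B1) and (D1) bound this error and the error from starting slightly outside the shell. Both are absorbed by rescaling $\epsilon$.

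To sample the final configuration, remove, decode, measure and reset one group at a time. Preparation and measurement each obey the resource bounds of one time step. ∎

## Appendix G: Scaling to the Continuum

To prove Theorem 3, set $b=\lceil x\rceil$. At fixed $m/g$ we have $\mu^2=O(x)$. Write $n=b_B$ for the size of a block.

**The code.** Let $F_B$ be $H_B$ without its electric term. For fixed $\alpha$, it is an open free-fermion chain on $2n$ sites. Its single-particle energies are $\pm\omega_k$ for $k=1,\dots,n$, where

$$\omega_k=\sqrt{\mu^2+\xi_k^2},\qquad\xi_k=2x\sin\frac{\pi(2k-1)}{2(2n+1)}\ge\frac k3.$$

Its lowest energy is $f_B=\mu n-\sum_k\omega_k$. Each $k$ has one particle and one hole excitation, both of energy $\omega_k$. The mode basis has definite charge, and so respects the sectors.

Let $k_0=\min(n,\lceil\sqrt x\log x\rceil)$. A word consists of the $2k_0$ excitation bits with $k\le k_0$, followed by the ordered list of the other excited modes, at $\lceil\log2n\rceil$ bits each. If its length would reach $2n$, use all $2n$ excitation bits instead.

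Each listed mode has energy at least $\sqrt x\log x/3$. In regular sectors, therefore,

$$L_B\le O(\sqrt x\log x)+O(x^{-1/2})(F_B-f_B).\tag{G1}$$

Conversion requires reversible arithmetic and a change of single-particle basis. The latter takes $O(n^2)$ Givens rotations [23], so $G={\rm poly}(R)$.

**Vacuum energy.** We next show that

$$u_0n\le f_B+O(n\log x).\tag{G2}$$

Take the half-filled massless Fermi sea as a trial state for $H_n(0,0)$. (Free-fermion flux fluctuations are also used in Ref. [16].) Each site is half occupied, so the mass and hopping energy is $\mu n-\sum_k\xi_k$. This exceeds $f_B$ by at most $\sum_k\mu^2/2\xi_k=O(x\log x)$.

Number the sites $1,\dots,2n$ and put $M=2n+1$. Summing the standing waves gives, for $i\ne j$,

$$|\langle c_i^\dagger c_j\rangle|=\frac{|S(i-j)-S(i+j)|}{2M}\le\frac1{|i-j|},\qquad S(d)=\frac{\sin(\pi d/2)}{\sin(\pi d/2M)}.$$

The inequality uses $|S(d)|\le M/\min(|d|,2M-|d|)$.

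The flux to the right of site $r$ has mean $0$ or $-1/2$. By Wick's theorem, its variance is

$$\sum_{i\le r<j}|\langle c_i^\dagger c_j\rangle|^2\le\sum_{d=1}^{2n}\frac1d=O(\log x).$$

The electric energy of the trial state is thus $O(n\log x)$. Since $u_0n$ is at most the lowest eigenvalue of $H_n(0,0)$, Eq. (G2) follows.

**Mean length.** Equation (4) gives $\sum_BF_B\le H+N$. Take $E=(u_0+\rho)N$. By Eq. (G2), every state covered by property (ii) has

$$\Big\langle\sum_B(F_B-f_B)\Big\rangle=O(N\log x).$$

Summing Eq. (G1) over at most $N/x$ blocks bounds the regular contribution to $\langle L\rangle$ by $O(Nx^{-1/2}\log x)$. Equations (F1) and (3) bound the irregular contribution by $O(N/x)$.

Thus $Q_0=O(Nx^{-1/2}\log x)$, which dominates the overhead $O(N\log b/b)$. For large $C$, the hypothesis on $N$ implies $N\ge R^{C_1}$, and the Proposition proves Theorem 3. ∎

## References

[1] N. Klco *et al.*, Phys. Rev. A **98**, 032331 (2018), arXiv:1803.03326.

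[2] E. A. Martinez *et al.*, Nature **534**, 516 (2016).

[3] K. Sakamoto *et al.*, Quantum **8**, 1474 (2024).

[4] A. F. Shaw, P. Lougovski, J. R. Stryker and N. Wiebe, Quantum **4**, 306 (2020).

[5] Y. Tong, V. V. Albert, J. R. McClean, J. Preskill and Y. Su, Quantum **6**, 816 (2022).

[6] M. L. Rhodes, M. Kreshchuk and S. Pathak, arXiv:2405.10416.

[7] A. Kan, J. Lemieux, O. Okrut and B. Şahinoğlu, arXiv:2508.16831.

[8] B. Schumacher, Phys. Rev. A **51**, 2738 (1995).

[9] N. Datta and Y. Suhov, arXiv:quant-ph/0207069.

[10] B. Kraus, arXiv:1109.2455.

[11] J. Carolan and L. Schaeffer, arXiv:2410.04015.

[12] M. Lutz, R. Trivedi and J. I. Cirac, arXiv:2609.40162.

[13] B. Şahinoğlu and R. D. Somma, npj Quantum Inf. **7**, 119 (2021).

[14] B. Schumacher and M. D. Westmoreland, Phys. Rev. A **64**, 042304 (2001).

[15] T. V. Zache, M. Van Damme, J. C. Halimeh, P. Hauke and D. Banerjee, arXiv:2104.00025.

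[16] A. Lerose, arXiv:2409.14544.

[17] S. Golden, Phys. Rev. **137**, B1127 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965).

[18] T. J. Osborne, Phys. Rev. Lett. **97**, 157202 (2006).

[19] J. Haah, M. B. Hastings, R. Kothari and G. H. Low, arXiv:1801.03922.

[20] I. Arad, T. Kuwahara and Z. Landau, J. Stat. Mech. (2016) 033301.

[21] G. H. Low and N. Wiebe, arXiv:1805.00675.

[22] A. Barenco *et al.*, Phys. Rev. A **52**, 3457 (1995).

[23] I. D. Kivlichan *et al.*, Phys. Rev. Lett. **120**, 110501 (2018).
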